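# Asymptotic optimal designs under spatially dependent errors: triangular lattices and a conjecture of Stein

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal designs for the best linear unbiased estimator when the errors form a random field whose spectral density decays like $|k|^{-2s}$. Long-range dependence is allowed. Stein (1995) conjectured that locally lattice rules in the plane are asymptotically optimal among all cubature rules. We prove this for all $s$ in an interval $(1,s_0]$, and for every $s>1$ among rules with a vanishing proportion of negative coefficients. For $1<s\le2$ we show that, asymptotically, no design can save more than 0.5% of the observations needed by triangular designs. Analogues of the first two results hold in dimensions 8 and 24. On an interval, piecewise equidistant designs are optimal for every $s>1/2$.

## 1. Introduction

Suppose that a response is observed at $N$ points of a region $\mathcal T\subset\mathbb R^d$ and follows the linear model
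$$y(t)=\theta_1f_1(t)+\dots+\theta_pf_p(t)+\varepsilon(t),\tag{1.1}$$
where $\varepsilon$ is a centred random field with known covariance. The points are to be chosen so that the best linear unbiased estimator (BLUE) of $\theta$ is as precise as possible. This problem is not convex, and most of what is known about it is asymptotic.

Bickel and Herzberg (1979) let the design interval grow with $N$ and used ordinary least squares. Dette, Leonenko, Pepelyshev and Zhigljavsky (2009) took up this approach for long-range dependent errors, including the Cauchy and Mittag-Leffler families. Later work of Dette, Pepelyshev and Zhigljavsky (2013, 2016) optimizes a limiting design measure, which does not determine the local arrangement of the points.

Sacks and Ylvisaker (1966, 1968) kept the interval fixed and used the BLUE. They showed that the design problem is equivalent to estimating a weighted integral of $\varepsilon$. Ritter (1996) proved that quantile designs are asymptotically optimal for processes that behave locally like an $r$-fold integrated Brownian motion. For fractional smoothness, the error of quantile designs was computed by Stein (1995a), Istas and Laredo (1997) and Benhenni (1998).

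In the plane the geometry of the design matters. Stein (1995b) found the asymptotically best cubature rules among those whose nodes are locally a lattice, and conjectured that no other rule does better. The best planar lattice is the triangular one (Montgomery (1988)).

OpenAI (2026) recently proved that this lattice minimizes Gaussian energies among all configurations. Cohn, Kumar, Miller, Radchenko and Viazovska (2022) had done the same for the $E_8$ and Leech lattices. These theorems do not settle the design problem. They rest on the linear programming bound of Cohn and Kumar (2007), which discards pair interactions because they are non-negative. This step fails for the BLUE, whose coefficients can be negative and arbitrarily large.

This paper gives two ways of handling such coefficients and obtains the following results for $d=2$.

1. There is $s_0>1$ such that piecewise triangular designs are asymptotically optimal among all designs for $1<s\le s_0$.
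2. For every $s>1$ they are optimal among cubature rules with $o(N)$ negative coefficients, if the integral has a non-negative weight.
3. For $1<s\le2$, a range containing all fractional Brownian fields, they need at most 0.5% more observations than any design.

We do not compute $s_0$, and we do not prove the unrestricted conjecture for $s>s_0$. Statements 1 and 2 use the auxiliary functions of OpenAI (2026); statement 3 does not.

Section 2 formulates the problem. Section 3 bounds the error of periodic rules and transfers the bounds to model (1.1). Examples follow in Section 4.

## 2. Optimal designs for a random field

Let $\mathcal T$ be the closure of a bounded Lipschitz domain and let $K$ be the covariance of $\varepsilon$. For a finite signed measure $\nu$ on $\mathcal T$ put
$$\hat\nu(k)=\int e^{-2\pi ik\cdot x}\,d\nu(x),\qquad V(\nu)=\iint K\,d\nu\,d\nu.$$
We make two assumptions.

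**(C1)** Either $\varepsilon$ is stationary and $V(\nu)=\int|\hat\nu|^2g$, or $\varepsilon$ has stationary increments, $0\notin\mathcal T$ and $V(\nu)=\int|\hat\nu-\hat\nu(0)|^2g$. The spectral density satisfies $|k|^{2s}g(k)\to c$ as $|k|\to\infty$, where $0<c<\infty$ and $s>d/2$.**(C2)** $f(t)=\int_{\mathcal T}K(t,x)w(x)\,dx$, where $f=(f_1,\dots,f_p)^T$ and $w$ has linearly independent components in $L^2(\mathcal T)$.

Condition (C1) allows a pole of $g$ at the origin. Condition (C2) is of the type used by Sacks and Ylvisaker and excludes boundary terms. Throughout, $q=2s/d$.

A design $\xi=\{t_1,\dots,t_N\}$ consists of distinct points. The BLUE has covariance $M(\xi)^{-1}$, where $M(\xi)=X^T\Sigma^{-1}X$, $X=(f_i(t_j))_{j,i}$ and $\Sigma=(K(t_i,t_j))$. The whole path carries the information $M=\iint K(t,x)w(t)w(x)^T\,dt\,dx$. For $v\in L^2(\mathcal T)$ let
$$e^2(v,\xi)=\min_{b\in\mathbb R^N}V\Big(v\,dx-\sum_j b_j\delta_{t_j}\Big)$$
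be the error of the best cubature rule on $\xi$. Carrying out the minimization gives
$$a^T\{M-M(\xi)\}a=e^2(a^Tw,\xi),\qquad a\in\mathbb R^p.\tag{2.1}$$

A criterion is a convex function $\Phi$ of the information matrix, differentiable at $M$, such that $B=-\nabla\Phi(M)$ is non-negative definite and non-zero. Designs $\xi_N$ are *asymptotically optimal* if the ratio of $\Phi(M(\xi_N))-\Phi(M)$ to its infimum over all $N$-point designs tends to 1.

The local structure of a design is described by a *pattern*. This is a signed measure $\mu$ on $\mathbb R^d$, periodic under some lattice, with finitely many atoms per cell and mass 1 per unit volume. Let $n_+$ and $n_-$ be its numbers of positive and negative atoms per unit volume. Let $\mu_k$ be its Fourier coefficients, so that $\mu_0=1$. Define
$$E(\mu)=\sum_{k\ne0}|k|^{-2s}|\mu_k|^2,\qquad C=\inf_\mu\,(n_++n_-)^qE(\mu).$$
A dilation that preserves the mass per unit volume and multiplies $n_\pm$ by $a$ multiplies $E$ by $a^{-q}$.

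For $d=1,2,8,24$, let $\Lambda$ be the integer, triangular, $E_8$ or Leech lattice of covolume 1. Each is isometric to its dual. Put
$$\vartheta(t)=\sum_{k\in\Lambda\setminus\{0\}}e^{-\pi t|k|^2},\qquad Z=\sum_{k\in\Lambda\setminus\{0\}}|k|^{-2s}.$$
Unit masses on $\Lambda$ give $C\le Z$. In view of Theorem 2 below, Stein's conjecture amounts to $C=Z$ for $d=2$.

## 3. Main results

We write $G_t(x)=t^{-d/2}e^{-\pi|x|^2/t}$, so that $\hat G_t(k)=e^{-\pi t|k|^2}$ and
$$|k|^{-2s}=\frac{\pi^s}{\Gamma(s)}\int_0^\infty t^{s-1}\hat G_t(k)\,dt.\tag{3.1}$$
Let $h$ be continuous and even, with $h(x)=O(|x|^{-d-1})$ and $\hat h\ge0$. Let $Q$ run through growing blocks of period cells of a pattern $\mu$. Poisson summation gives
$$\frac1{|Q|}\iint_{Q\times Q}h(x-y)\,d\mu(x)\,d\mu(y)\longrightarrow\sum_k\hat h(k)|\mu_k|^2.\tag{3.2}$$
The same holds for $\mu-dx$, with the term $k=0$ omitted.

Call $R$ a *mixture of squares* if it is the integral, against a finite positive measure, of functions $P^2$ with $P$ real, continuous, positive definite and $P(0)=1$. The first lemma is a form of the inequality of Vybíral (2020), which Hinrichs, Krieg, Novak and Vybíral (2021) applied to quadrature. It matters here that only positive atoms are counted.

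**Lemma 1.** *If $R$ is a mixture of squares and $R(x)=O(|x|^{-d-1})$, then every pattern satisfies*
$$\sum_k\hat R(k)|\mu_k|^2\ge R(0)(2-n_+).$$

*Proof.* Let $\mu$ have masses $b_j$ at the points $x_j\in Q$, and let $l_+$ of them be positive. Write $P(x_i-x_j)=u_i^Tu_j$ with unit vectors $u_j$. The matrix $\sum b_ju_ju_j^T$ has trace $|Q|$ and at most $l_+$ positive eigenvalues. Its eigenvalues $\lambda_i$ therefore satisfy
$$\sum_{i,j}b_ib_jP(x_i-x_j)^2=\sum_i\lambda_i^2\ge\sum_{\lambda_i>0}(2\lambda_i-1)\ge2|Q|-l_+.$$
Integrate over the mixture and apply (3.2). ∎

Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_{d/2}$, and let $\varrho$ be the radius of the ball of volume 1. Put
$$r_i=\frac{j_i}{2\pi\varrho},\qquad a_i=\frac{d\,j_i^{d-2}}{2^{d-1}\Gamma(d/2+1)^2J_{d/2-1}(j_i)^2}.$$
The indicator of this ball has Fourier transform $\Omega(x)=\prod_i(1-|x|^2/r_i^2)$, and $\Omega(x)^2=O(|x|^{-d-1})$. We use two facts from Cohn and de Courcy-Ireland (2018).

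- Every tail product $\prod_{i>l}(1-|x|^2/r_i^2)$ is positive definite on $\mathbb R^d$. This is their Proposition 3.1 in dimension $d+2$, restricted to a subspace.
- If $h$ is even and entire of exponential type at most $4\pi\varrho$, and $h(x)=O(|x|^{-d-1})$ on $\mathbb R$, then $\int_{\mathbb R^d}h(|x|)\,dx=h(0)+\sum a_ih(r_i)$. This is their Lemma 4.3, due to Ben Ghanem and Frappier (1998).

They proved the following bound for equal masses. We use their auxiliary function and show that its remainder is a mixture of squares.

**Lemma 2.** *Every pattern with $n_+\le1$ satisfies, for all $t>0$,*
$$\sum_{k\ne0}\hat G_t(k)|\mu_k|^2\ge\beta(t):=t^{-d/2}\Big(1+\sum_ia_ie^{-\pi r_i^2/t}\Big)-1.$$

*Proof.* Let $u_1\le u_2\le\cdots$ list each number $r_i^2$ twice. Put $F_l(u)=\prod_{i>l}(1-u/u_i)$, so that $F_0(|x|^2)=\Omega(x)^2$. Let $X_i$ be independent exponential variables with rates $u_i$, and let $Y_l=\sum_{i>l}X_i$. Then $Y_l\downarrow0$ almost surely, and $\mathbf Ee^{uY_l}=1/F_l(u)$ for $u<0$.

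Fix $a=\pi/t$ and put $p_l=\mathbf P(Y_l\le a<Y_{l-1})$. Conditionally on this event, $Y_{l-1}-a$ is exponential with rate $u_l$ and independent of $X_1,\dots,X_{l-1}$. Hence
$$\frac{e^{-au}}{F_0(u)}=\mathbf E\big[e^{-u(a-Y_0)};\,Y_0\le a\big]+\sum_{l\ge1}p_l\frac{F_l(u)}{F_0(u)}.$$
After multiplication by $F_0(u)$ both sides are entire, since $|F_l(u)|\le F_0(-|u|)$. Taking $u=|x|^2$ gives $G_t=R+h$, where
$$R(x)=t^{-d/2}\,\mathbf E\big[\Omega(x)^2e^{-(a-Y_0)|x|^2};\,Y_0\le a\big],\qquad h(x)=t^{-d/2}\sum_{l\ge1}p_lF_l(|x|^2).$$

The function $R$ is a mixture of squares, is $O(|x|^{-d-1})$ and vanishes at the radii $r_i$. Each $F_l(|x|^2)$ is a product of two tail products, so $h$ is positive definite. The bound on $|F_l|$ shows that $h$ has type at most $4\pi\varrho$. Lemma 1 and the summation formula yield
$$\sum_k\hat G_t(k)|\mu_k|^2\ge R(0)+\hat h(0)=G_t(0)+\sum_ia_it^{-d/2}e^{-\pi r_i^2/t}.$$
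Subtract the term $k=0$. ∎

For sharp bounds with $d=2,8,24$ we use the following theorem. For each $t>0$ there is a real radial Schwartz function $h_t$ with
$$h_t\le G_t,\qquad\hat h_t\ge0,\qquad\hat h_t(0)-h_t(0)=\sum_{x\in\Lambda\setminus\{0\}}G_t(x).\tag{3.3}$$
For $d=8,24$ this is proved by Cohn et al. (2022). For $d=2$ it is Lemma 6.2 of OpenAI (2026), restated as Proposition 4.1 in Faulhuber and Petersen (2026). We need no other property of $h_t$.

**Lemma 3.** *Let $d\in\{2,8,24\}$. There are radial Schwartz functions $R\ge0$ with $\hat R\le|k|^{-2s}$ for which $R(0)$ and $\hat R(0)$ are arbitrarily close to $qZ$ and $(q-1)Z$.*

*Proof.* Put $R_t=G_t-h_t$. Then $R_t\ge0$, $\hat R_t\le\hat G_t$ and $R_t(0)-\hat R_t(0)=\vartheta(t)$. Poisson summation over $a^{-1/d}\Lambda$ gives
$$R_t(0)\le a\{\hat R_t(0)+\vartheta(a^{2/d}t)\}\qquad(a>0),$$
with equality at $a=1$. The derivative of the right side vanishes there, so $R_t(0)=-(2/d)\,t\vartheta'(t)$. Integrating $R_t(0)$ and $\hat R_t(0)$ with the weight in (3.1) therefore gives $qZ$ and $(q-1)Z$.

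Now take $R=\pi^s\Gamma(s)^{-1}\eta\sum_{|l|\le l_0}t_l^sR_{t_l}$ with $t_l=e^{\eta l}$. The function $y\mapsto\exp(sy-\pi|k|^2e^y)$ is unimodal, so its Riemann sums exceed its integral by at most $\eta$ times its maximum. Thus $\hat R\le(1+O(\eta))|k|^{-2s}$ uniformly in $k$ and $l_0$. Divide by this factor, and choose $\eta$ small and then $l_0$ large. ∎

The next lemma removes an atom at a bounded cost, however large its mass. Write $\|\nu\|_m^2=\int m|\hat\nu|^2$.

**Lemma 4.** *Let $m>0$ be smooth, even and integrable on $\mathbb R^d$. Suppose that $m(0)\ge1/L$, that $|\partial^\alpha m|\le Lm$ for $|\alpha|\le d+1$, and that $|\lambda|\le L$. There are an integrable function $\psi$ with $0<\psi\le\psi(0)=1$ and a constant $L'$, both depending only on $d$ and $L$, such that*
$$F(\nu)=\|\nu\|_m^2-2\lambda\nu(\mathbb R^d)$$
*satisfies $F((1-\psi)\nu)\le F(\nu)+L'$ for every compactly supported finite signed measure $\nu$.*

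*Proof.* Let $S(x)=\sum_ix_i^{2d}$, $\psi=(1+\epsilon S)^{-1}$ and $\sigma=\psi\nu$. Then $(1-\psi)\nu=\epsilon S\sigma$, and
$$F(\nu)-F((1-\psi)\nu)=\|\sigma\|_m^2+2\epsilon\langle S\sigma,\sigma\rangle_m-2\lambda\hat\sigma(0).$$
Put $z=m^{1/2}\hat\sigma$. All derivatives of $\hat\sigma$ are bounded, so we may integrate by parts:
$$(2\pi)^{2d}\langle x_i^{2d}\sigma,\sigma\rangle_m=\int m^{1/2}\partial_i^d(m^{-1/2}z)\;\overline{m^{-1/2}\partial_i^d(m^{1/2}z)}.$$
Each factor is $\partial_i^dz$ plus lower derivatives of $z$ with coefficients bounded in terms of $d$ and $L$. By interpolation of the lower derivatives, the integral is at least $\frac12\|\partial_i^dz\|_{L^2}^2-L_1\|z\|_{L^2}^2$.

For a small $\epsilon=\epsilon(d,L)$, the difference above is therefore at least
$$L_2^{-1}\Big(\|z\|_{L^2}^2+\sum_i\|\partial_i^dz\|_{L^2}^2\Big)-2L^{3/2}|z(0)|.$$
By Sobolev's inequality the bracket dominates a multiple of $|z(0)|^2$. Hence this expression is bounded below in terms of $d$ and $L$. ∎

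**Theorem 1.** *The constant $C$ is positive for all $d$ and $s>d/2$. Moreover:*

*(a) If $d=1$, then $C=Z=2\zeta(2s)$.*

*(b) If $d\in\{2,8,24\}$, there is a finite $A(s)>0$ such that every pattern satisfies*
$$E(\mu)\ge Z\,(n_++A(s)\,n_-)^{-q},$$
*and $A(s)=O(s-d/2)$ as $s\downarrow d/2$. In particular, there is $s_0>d/2$ such that $C=Z$ for $d/2<s\le s_0$.*

*(c) If $d=2$ and $1<s\le2$, every pattern satisfies $E(\mu)\ge\{1-0.004\,s(s-1)\}\,Z\,n_+^{-s}$.*

*Proof.* Lemma 2, (3.1) and dilation give
$$n_+^qE(\mu)\ge\frac{\pi^s}{\Gamma(s)}\int_0^\infty t^{s-1}\max\{\beta(t),0\}\,dt>0.\tag{3.4}$$
For $d=1$ we have $r_i=i$ and $a_i=2$. Then $\beta=\vartheta$ by Poisson summation, which proves (a).

For (c), we have $a_i=J_0(j_i)^{-2}$ and $\pi r_i^2=j_i^2/4$. Define $\tilde\beta(t)$ for $t\le3$ by keeping only the terms $i\le3$ in $\beta$, and put $\tilde\beta(t)=0$ for $t>3$. Lemma 2 applied to $\Lambda$ shows that $\tilde\beta\le\vartheta$. Hence
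$$\gamma(s)=\int_0^\infty t^{s-1}(\vartheta-\tilde\beta)\,dt$$
is convex on $[1,2]$.

Put $x_i=j_i^2/12$. In terms of the exponential integrals $\mathrm E_1,\mathrm E_2$, and using $1+\vartheta(t)=\{1+\vartheta(1/t)\}/t$, we find
$$\gamma(1)=\sum_{k\in\Lambda\setminus\{0\}}\Big\{\mathrm E_1(\pi|k|^2)+\frac{e^{-\pi|k|^2}}{\pi|k|^2}\Big\}+2-\ln3-\sum_{i\le3}a_i\mathrm E_1(x_i),$$
$$\gamma(2)=\pi^{-2}\sum_{k\in\Lambda\setminus\{0\}}|k|^{-4}+\frac32-3\sum_{i\le3}a_i\mathrm E_2(x_i).$$
The required values are:

| $i$ | $a_i$ | $x_i$ | $\mathrm E_1(x_i)$ | $\mathrm E_2(x_i)$ |
|---|---|---|---|---|
| 1 | 6.164653 | 1.223498 | 0.152636 | 0.107450 |
| 2 | 11.102542 | 4.101538 | 0.003343 | 0.002837 |
| 3 | 16.037843 | 8.624954 | 0.000019 | 0.000017 |

The first terms of $\gamma(1)$ and $\gamma(2)$ are $0.07971$ and $0.58598$. Thus $\gamma(1)\approx0.00274$ and $\gamma(2)\approx0.00347$, so $\gamma<0.004$ on $[1,2]$. Since $\vartheta(t)\ge1/t-1$, we also have $\int t^{s-1}\vartheta\,dt\ge1/\{s(s-1)\}$. Now (c) follows from (3.4).

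We prove (b) in three steps.

*Step 1: a bound from a splitting.* Let $\kappa>0$ and let $R$ be as in Lemma 3. Suppose that $\kappa R=R_0+R_1$, where $R_0$ is a compactly supported mixture of squares, possibly zero, and $R_1\ge0$. Put $D=\kappa|k|^{-2s}-\hat R_0$. Suppose also that $R_1(0),\hat R_1(0)\le L$, and that some $m$ as in Lemma 4 satisfies $\hat R_1\le m\le D$. We claim that
$$\kappa E(\mu)\ge\kappa\{R(0)(2-n_+)-\hat R(0)\}-A'n_-,\tag{3.5}$$
where $A'$ depends only on $d$ and $L$.

Let $\nu=(\mu-dx)1_Q$, and let $l_\pm$ count the positive and negative atoms in $Q$. Put $\chi=\prod_y\{1-\psi(\cdot-y)\}$, where $y$ runs over the negative atoms, and put $\nu'=\chi\nu$. Apply Lemma 4 once for each $y$, with $\lambda=R_1(0)-\hat R_1(0)$. Since $\nu(\mathbb R^d)=0$,
$$\|\nu\|_m^2\ge\|\nu'\|_m^2-2\lambda\nu'(\mathbb R^d)-L'l_-.$$

The measure
$$\mu'=\nu'+1_Q\,dx=\chi1_Q\,\mu+(1-\chi)1_Q\,dx$$
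is non-negative and has at most $l_+$ atoms. Its non-atomic part has mass at most $l_-\int\psi$. We use $m\ge\hat R_1$, $R_1\ge0$, $R_1*1_Q\le\hat R_1(0)$ and the inequality $b^2\ge2b-1$ for the mass $b$ of each atom. These give
$$\|\nu'\|_m^2\ge R_1(0)\Big\{2\mu'(\mathbb R^d)-2l_-\!\int\!\psi-l_+\Big\}-2\hat R_1(0)\mu'(\mathbb R^d)+\iint_{Q\times Q}R_1(x-y)\,dx\,dy.$$

As $\mu'(\mathbb R^d)=|Q|+\nu'(\mathbb R^d)$, the terms in $\nu'(\mathbb R^d)$ cancel when the two inequalities are combined. Dividing by $|Q|$ and using (3.2), we obtain
$$\sum_{k\ne0}D(k)|\mu_k|^2\ge R_1(0)(2-n_+)-\hat R_1(0)-\Big(L'+2L\!\int\!\psi\Big)n_-.$$
Adding Lemma 1 for $R_0$ proves (3.5).

Now let $R(0)\to qZ$ and $\hat R(0)\to(q-1)Z$, with $L$ fixed. Then
$$E(\mu)\ge Z+qZ(1-n_+-An_-),\qquad A=\frac{A'}{\kappa qZ}.$$
Dilating $\mu$ so that $n_++An_-=1$ gives the inequality in (b). It remains to supply the splittings.

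*Step 2: arbitrary $s$.* Take $\kappa=1$ and $R_0=0$. Since $R_1\ge0$, we have $\hat R_1\le\min(D,L_0)$ for any upper bound $L_0\ge1$ of $\hat R_1(0)$. Choose a smooth increasing function $\Theta$ with $\min(y,L_0)\le\Theta(y)\le y$ that is constant for $y\ge2L_0$. Then $m=\Theta(D)$ has the required properties, so $A(s)<\infty$.

*Step 3: $s=d/2+H$ with $H\downarrow0$.* Constants in this step do not depend on $H$. Fix a smooth radial positive definite function $P$, supported in the unit ball, with $0\le P\le P(0)=1$. Put $U=P^2$ and define $\kappa$ by
$$\int_0^\infty\hat U(rk)r^{2s-1}\,dr=\kappa|k|^{-2s}.$$
For $0<\delta\le1$ put
$$R_0(x)=\int_0^\delta(1-r^2/\delta^2)\,U(x/r)\,r^{2H-1}\,dr.$$
This is a mixture of squares supported in $|x|\le\delta$, and
$$D(k)=\int_0^\infty\min(1,r^2/\delta^2)\,\hat U(rk)\,r^{2s-1}\,dr.$$

We first show that $R_1=\kappa R-R_0$ is non-negative. This is clear for $|x|>\delta$. For $|x|\le\delta$, the inequality $\hat R_1\le D$ gives
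$$R_1(0)-R_1(x)\le\int D(k)\{1-\cos(2\pi k\cdot x)\}\,dk=\int_0^\infty\min(1,r^2/\delta^2)\{1-U(x/r)\}\,r^{2H-1}\,dr\le c_1.$$
Here $c_1$ is independent of $\delta\le1$ and $H\le1/2$, because $1-U(y)=O(\min(1,|y|^2))$.

The Epstein zeta function $Z$ has a simple pole at $H=0$, with leading term $|S^{d-1}|/(2H)$. Also $\kappa|S^{d-1}|=\int\hat U(k)|k|^{2H}dk$ is smooth in $H$ and equals 1 at $H=0$. Consequently
$$\kappa qZ=\frac1{2H}+c_2+o(1),\qquad R_0(0)=\frac{\delta^{2H}}{2H(1+H)}=\frac1{2H}+\ln\delta-\frac12+o(1),$$
where $c_2$ is independent of $\delta$. Fix $\delta$ with $c_2+\frac12-\ln\delta\ge c_1+2$. For small $H$, and for $R$ close enough to the limit in Lemma 3, $R_1(0)$ is then bounded and exceeds $c_1$. Hence $R_1\ge0$.

Furthermore $\hat R_1(0)\le\kappa\hat R(0)$ is bounded, since $\kappa(q-1)Z=O(1)$. The integral for $D$ shows that $D\ge\text{const}\cdot|k|^{-2s}$ near 0. It also shows that, outside any fixed neighbourhood of 0,
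$$D\asymp|k|^{-2s-2},\qquad|\partial^\alpha D|=O(|k|^{-2s-2-|\alpha|}).$$
Thus $m=\Theta(D)$ satisfies the assumptions of Step 1 with $L$ independent of $H$. We conclude that $A=A'/(\kappa qZ)=O(H)$. ∎

We now pass from patterns to designs. The argument follows the general plan of Zador's (1982) theorem on quantization. Related asymptotics for Sobolev spaces of integer order were studied by Polovinkin (1975, 1989).

Let $\langle k\rangle=(1+|k|^2)^{1/2}$, let $J^r$ be the Fourier multiplier $\langle k\rangle^r$, and put $\|u\|_r=\|J^ru\|_{L^2}$. For $\epsilon>0$ let $\Gamma_N=\mathcal T\cap(\epsilon N)^{-1/d}\mathbb Z^d$. The next lemma is in the spirit of Stein (1990).

**Lemma 5.** *Assume (C1) and let $0\ne v\in L^2(\mathcal T)$. Let $\mathcal S_N$ be closed convex cones, each consisting of measures on a finite subset of $\mathcal T$ and containing all signed measures on $\Gamma_N$. Then*
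$$\min_{\sigma\in\mathcal S_N}V(v-\sigma)=(c+o(1))\min_{\sigma\in\mathcal S_N}\|v-\sigma\|_{-s}^2.$$

*Proof.* Let $\mathcal H$ be the closed span of $\{\delta_t:t\in\mathcal T\}$ in the norm $\|\cdot\|_{-s}$. It contains $v$, and $V$ is bounded on it. If $\nu_N\to0$ weakly in $\mathcal H$, then $\hat\nu_N$ and its gradient tend to 0 locally uniformly, because the supports lie in $\mathcal T$. So (C1) implies
$$V(\nu_N)-c\|\nu_N\|_{-s}^2\to0.\tag{3.6}$$
Since $\hat\nu$ is analytic, $V(\nu)=0$ forces $\nu=0$. Together with (3.6), this shows that $V^{1/2}$ is an equivalent norm on $\mathcal H$.

Take the optimal residual for either norm and normalize it. In the corresponding inner product it is orthogonal to $\delta_t$ for all $t\in\Gamma_N$. As $\Gamma_N$ becomes dense, it tends weakly to 0. Applying (3.6) to the two residuals gives the two inequalities. ∎

**Lemma 6.** *Let $\zeta\in C_c^\infty(\mathbb R^d)$ and $r\in\mathbb R$. Let $z=\sum z_ke^{2\pi ik\cdot x}$, where $k$ runs over a lattice with minimal distance at least $\ell$. Then*
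$$\|J^r(\zeta z)-\zeta J^rz\|_{L^2}^2\le\mathrm{const}(\zeta,r,\ell)\sum_k\langle k\rangle^{2r-2}|z_k|^2.$$

*Proof.* The Fourier transform of the difference at $\omega$ is $\sum_k(\langle\omega\rangle^r-\langle k\rangle^r)\hat\zeta(\omega-k)z_k$. The first factor is $O(\langle k\rangle^{r-1}\langle\omega-k\rangle^{|r-1|+1})$, and $\hat\zeta$ decays rapidly. Apply the Cauchy–Schwarz inequality and integrate. ∎

We also use the sampling inequality of Arcangéli, López de Silanes and Torrens (2007). If $u$ vanishes on a subset of a bounded Lipschitz domain with sufficiently small fill distance $h$, then on that domain $\|u\|_{L^2}\le\text{const}\cdot h^s\|u\|_{H^s}$. By duality,
$$\min_{\sigma\text{ on }\Gamma_N}\|v-\sigma\|_{-s}^2\le A_0(\epsilon N)^{-q}\|v\|_{L^2}^2.\tag{3.7}$$
Now let $z$ be periodic with a cube $Q\subset\mathcal T$ as period cell, and suppose that it vanishes on $\Gamma_N\cap Q$. Scaling to the unit cube and absorbing the lower-order term gives, for large $N$,
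$$\sum_k|z_k|^2\le A_0(\epsilon N)^{-q}\sum_k|k|^{2s}|z_k|^2.\tag{3.8}$$
The constant $A_0$ does not depend on $Q$ or $\epsilon$.

**Lemma 7.** *Assume (C1) and let $v\in L^2(\mathcal T)$.*

*(i) Suppose that the empirical measures of $\xi_N$ converge weakly to a measure whose absolutely continuous part has density $\phi$. Then*
$$\liminf N^qe^2(v,\xi_N)\ge cC\int v^2\phi^{-q}.$$

*(ii) Suppose in addition that $d\in\{2,8,24\}$ and $v\ge0$. Then the errors of any rules on $\xi_N$ with $o(N)$ negative coefficients satisfy this bound with $Z$ in place of $C$.*

*(iii) Let $\mu$ be a pattern with $n_++n_-=1$, and let $\phi$ be a probability density bounded away from 0. There are designs with limiting density $\phi$, made up of pieces of dilates of $\mu$ and $o(N)$ further points, such that*
$$\limsup N^qe^2(v,\xi_N)\le cE(\mu)\int v^2\phi^{-q}.$$
*The same designs serve for finitely many given functions $v$. If $v\ge0$ and $\mu\ge0$, rules with $o(N)$ negative coefficients attain the bound.*

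*Proof.* We treat (i) and (ii) together. Put $(C',A)=(C,1)$ in case (i) and $(C',A)=(Z,A(s))$ in case (ii). Let $\mathcal S_N$ consist of the measures on $\xi_N\cup\Gamma_N$. In case (ii), require non-negative mass at the points outside $\Gamma_N$ where the given rule has a non-negative coefficient. By Lemma 5 it suffices to bound $\|v-\sigma\|_{-s}^2$ from below on $\mathcal S_N$.

Let $\xi$ be the limiting measure. Choose a translated dyadic grid whose cube boundaries are $\xi$-null. Consider the cubes $Q$ of one generation that lie in the interior of $\mathcal T$. Let $v_Q$ be the mean of $v$ on $Q$, and put $\phi_Q=\xi(Q)/|Q|+(2+A)\epsilon$.

Extend the nodes in $Q$ periodically, and let $\mu$ minimize $E$ among patterns on these nodes with the same sign constraints. For large $N$ we have $n_++An_-\le N\phi_Q$, so $E(\mu)\ge C'(N\phi_Q)^{-q}$. Define
$$z_Q(x)=1-\frac1{E(\mu)}\sum_{k\ne0}|k|^{-2s}\mu_ke^{2\pi ik\cdot x}.$$
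The optimality conditions for $\mu$ say that $z_Q=0$ at unconstrained nodes and $z_Q\le0$ at constrained nodes. The function $z_Q$ has mean 1. By (3.8), its coefficients satisfy
$$\sum_k|k|^{2s}|z_k|^2=\frac1{E(\mu)}\le\frac{(N\phi_Q)^q}{C'},\qquad\sum_k|z_k|^2\le\frac{A_0}{C'}\Big(\frac{\phi_Q}{\epsilon}\Big)^q.$$

Take smooth functions $0\le\zeta_Q\le1$ supported inside $Q$, and put
$$u=\sum_QC'v_Q(N\phi_Q)^{-q}\zeta_Qz_Q.$$
Then $\int u\,d\sigma\le0$ for $\sigma\in\mathcal S_N$, so $\|v-\sigma\|_{-s}^2\ge2\int uv-\|u\|_s^2$.

The two bounds on the coefficients imply $\sum\langle k\rangle^{2s-2}|z_k|^2=o(N^q)$. They also imply that $|k|^{2s}$ can be replaced by $\langle k\rangle^{2s}$ in the first bound at a cost $o(N^q)$. Lemma 6 and the disjointness of the supports now give
$$\limsup N^q\|u\|_s^2\le C'\sum_Qv_Q^2\phi_Q^{-q}|Q|.$$
Moreover, $\int\zeta_Qz_Qv=v_Q|Q|+\int_Qz_Q(\zeta_Qv-v_Q)$. Using Cauchy–Schwarz and $\phi_Q\ge\epsilon$, we find that $\liminf N^q\min_{\mathcal S_N}\|v-\sigma\|_{-s}^2$ is at least
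$$C'\sum_Qv_Q^2\phi_Q^{-q}|Q|-2(A_0C')^{1/2}\epsilon^{-q}\|v\|_{L^2}\Big(\sum_Q\|\zeta_Qv-v_Q\|_{L^2(Q)}^2\Big)^{1/2}.$$

Let $\zeta_Q\to1_Q$ and then refine the cubes. The second term tends to 0. By Lebesgue differentiation and Fatou's lemma, the first has lower limit at least $C'\int v^2\{\phi+(2+A)\epsilon\}^{-q}$. Letting $\epsilon\downarrow0$ proves (i) and (ii).

For (iii), let $\phi_Q$ be $1-2\epsilon|\mathcal T|$ times the mean of $\phi$ on $Q$. In $Q$, use the atoms of a dilate $\mu_Q$ of $\mu$ with density $N\phi_Q$. Add $\Gamma_N$, and complete the design arbitrarily to $N$ points.

Let $\tilde v$ be smooth and supported in the union of the open cubes. Apply Lemma 6 with $r=-s$, $\zeta=\tilde v1_Q$ and $z=1-\mu_Q$. Averaging the rapidly oscillating periodic function $|J^{-s}z|^2$ gives
$$N^q\Big\|\tilde v-\sum_Q\tilde v1_Q\mu_Q\Big\|_{-s}^2\to E(\mu)\sum_Q\phi_Q^{-q}\int_Q\tilde v^2.$$
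The remainder $v-\tilde v$ is handled on $\Gamma_N$ by (3.7). Let $\tilde v$ tend in $L^2$ to the restriction of $v$ to the cubes, then refine the cubes, and finally let $\epsilon\downarrow0$. Lemma 5 and a diagonal choice of the designs prove the bound. If $v\ge0$ and $\mu\ge0$, take $\tilde v\ge0$. Negative coefficients then occur only on $\Gamma_N$, and Lemma 5 applies to the corresponding cone. ∎

**Theorem 2.** *Assume (C1) and (C2). Put*
$$W=w^TBw,\qquad I=\Big(\int_{\mathcal T}W^{1/(1+q)}\Big)^{1+q},\qquad\phi^*=\frac{W^{1/(1+q)}}{\int_{\mathcal T}W^{1/(1+q)}}.$$

*(a) We have*
$$N^q\Big\{\inf_{|\xi|=N}\Phi(M(\xi))-\Phi(M)\Big\}\to cCI,$$
*and every asymptotically optimal sequence has limiting density $\phi^*$.*

*(b) For $d\in\{1,2,8,24\}$ there are designs $\xi_N^*$ with limiting density $\phi^*$, made up of pieces of dilates of $\Lambda$ and $o(N)$ further points, such that*
$$\limsup N^q\{\Phi(M(\xi_N^*))-\Phi(M)\}\le cZI.$$
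*They are asymptotically optimal among all designs if $d=1$, or if $d\in\{2,8,24\}$ and $s\le s_0$.*

*(c) If $d=2$ and $1<s\le2$, then for large $N$ the design $\xi^*_{\lceil1.005N\rceil}$ is better than every design with $N$ points.*

*(d) Let $d\in\{2,8,24\}$, let $s>d/2$ be arbitrary, and let $0\le v\in L^2(\mathcal T)$. Among cubature rules for $\int v\varepsilon$ with $N$ nodes and $o(N)$ negative coefficients, the smallest possible lower limit of $N^q$ times the mean squared error is*
$$cZ\Big(\int_{\mathcal T}v^{2/(1+q)}\Big)^{1+q}.$$
*It is attained on piecewise lattice designs.*

*Proof.* Convexity gives $\Phi(M(\xi))-\Phi(M)\ge\operatorname{tr}B\{M-M(\xi)\}$. Write $B$ as a sum of matrices $aa^T$, and pass to a subsequence along which the empirical measures converge. By (2.1) and Lemma 7(i), the rescaled loss has lower limit at least $cC\int W\phi^{-q}$. Since $\int\phi\le1$, Hölder's inequality gives $\int W\phi^{-q}\ge I$, with equality only for $\phi=\phi^*$.

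Conversely, apply Lemma 7(iii) with $\phi=(1-\epsilon)\phi^*+\epsilon/|\mathcal T|$ to the functions $a^Tw$ and to the components of $w$. Then $M-M(\xi_N)=O(N^{-q})$. By differentiability of $\Phi$, the rescaled loss has upper limit at most $cE(\mu)(1-\epsilon)^{-q}I$.

Let $\epsilon\downarrow0$ and choose the designs diagonally. Patterns with $E(\mu)\to C$ give (a). The pattern $\Lambda$, together with Theorem 1(a) and (b), gives (b). Part (c) follows from Theorem 1(c), because $\{1-0.004s(s-1)\}^{-1/s}<1.0041$. Part (d) follows in the same way as (a), from Lemma 7(ii) and (iii). ∎

## 4. Examples

### 4.1. Long-range dependent correlation functions

For $0<H<1$ put
$$c_{d,H}=\frac{H\,\Gamma(d/2+H)}{\pi^{d/2+2H}\,\Gamma(1-H)}.$$
The spectral density of $e^{-|t|^{2H}}$ is bounded and asymptotic to $c_{d,H}|k|^{-d-2H}$ (Blumenthal and Getoor (1960)). Now let $\rho(t)=\mathbf Ee^{-Y|t|^{2H}}$, where $Y>0$ has finite mean. Scaling and dominated convergence show that (C1) holds with $s=d/2+H$ and $c=c_{d,H}\mathbf EY$.

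This covers two families considered by Dette et al. (2009).

- For the Cauchy function $(1+|t|^\beta)^{-\alpha/\beta}$ with $0<\beta<2$, the variable $Y$ has a gamma distribution and $H=\beta/2$.
- For the Mittag-Leffler family with $0<\alpha\le1$, the representation follows from complete monotonicity (Schneider (1996)), and $H=\alpha/2$.

In the plane, Theorem 2(c) applies to all these functions. For $1/(1+|t|^\alpha)$ and for the Mittag-Leffler family, small $\alpha$ means both strong dependence and small $H$. Hence triangular designs are asymptotically optimal among all designs once the dependence is strong enough.

### 4.2. Fractional Brownian motion on an interval

Here $s=H+1/2$ and $c=c_{1,H}/2$. The functional equation of the zeta function gives $cC=-\zeta(-2H)$. On a compact interval not containing 0 we obtain
$$\inf_{|\xi|=N}e^2(v,\xi)\sim-\zeta(-2H)\Big(\int|v|^{1/(1+H)}\Big)^{2+2H}N^{-1-2H}.$$
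For $H=1/2$ this is the constant $1/12$ of Sacks and Ylvisaker (1966).

### 4.3. Triangular and square designs in the plane

The D-criterion has $B=M^{-1}$, so its optimal density is proportional to $(w^TM^{-1}w)^{1/(1+s)}$. The table compares the lower bound of Theorem 1(c) with the constants of the triangular and square lattices. The case $s=3/2$ includes the exponential correlation function, and $s=2$ includes Whittle's.

| $s$ | lower bound for $C$ | triangular | square |
|---|---|---|---|
| 3/2 | 8.866 | 8.893 | 9.034 |
| 2 | 5.737 | 5.783 | 6.027 |

Theorem 1 also restricts any counterexample to Stein's conjecture with $1<s\le2$. It requires $s>s_0$ and a pattern in which the proportion of negative atoms is positive but below 0.5%. Whether such a pattern exists remains open.
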